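\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hbox{\rule[-2pt]{3pt}{6pt}}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Pol}{\mathrm{Pol}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\numberwithin{equation}{section}

\title{On spherical $t$-designs of small degree $s$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that for every $t$ there is a weighted spherical $t$-design, in some dimension $n\geq3$, with only $s=O(t)$ distinct distances. Thus, for weighted designs, the inequality $t\leq 2s$ is best possible up to a constant factor even when the circle is excluded. With equal weights we obtain antipodal $t$-designs with $s=O((t\log t)^{3/2})$. We also give a lower bound for $s$ in terms of $t$ and $n$.
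\end{abstract}

\section{Introduction}
Delsarte-Goethals-Seidel \cite{DGS} attached two numbers to a finite subset $X$ of the unit sphere $S^{n-1}\subset\R^n$. The degree $s$ is the cardinality of $A(X)=\{x\cdot y\mid x,y\in X,\ x\neq y\}$. The strength is the largest $t$ for which $X$ is a $t$-design. Here $X$ is called a weighted $t$-design if there are weights $w(x)>0$ such that
$$\sum_{x\in X}w(x)f(x)=\int_{S^{n-1}}f\,d\sigma$$
for all polynomials $f$ of degree at most $t$, where $\sigma$ is the invariant probability measure. It is called a $t$-design if the weights can be taken equal. The two notions coincide when $t\geq s$ (see Proposition \ref{pro:dgs}). The following is known about the relation between $t$ and $s$.\\
(i) The inequality $t\leq 2s$ holds, with or without weights. For $n=2$ the regular $(2s+1)$-gon attains it.\\
(ii) A $t$-design carries a Q-polynomial association scheme if $t\geq 2s-2$ \cite{DGS}, or if it is antipodal ($X=-X$) and $t\geq 2s-3$ \cite{BB}.\\
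(iii) For $n\geq3$, tight designs have $t\leq 11$ \cite{BD}. For each fixed $n\geq3$, the designs in (ii) have bounded degree \cite{MW}.\\
(iv) For $n\geq 3$, the Q-polynomial embedding of a P- and Q-polynomial scheme with at least three classes has $t\leq5$ \cite{LMMST}.\\

Bannai-Bannai \cite{BB} proposed to show that, for $n\geq3$ and large $t$, there is no design with $t$ close to $2s$. Behind this is the question of how small the degree of a $t$-design with $n\geq3$ can really be. The upper bounds we are aware of are far from (i). The designs on $S^2$ of Bondarenko-Radchenko-Viazovska \cite{BRV} have $O(t^2)$ points, hence $s=O(t^4)$. The classical weighted product formula on $S^2$, with regular polygons on $O(t)$ latitudes, has $s=O(t^3)$. In view of this and of (iii) and (iv), one might expect that $s/t$ must tend to infinity with $t$. In this paper we show that for weighted designs this is false, and that for equal weights the exponent $4$ can be lowered to $3/2+o(1)$. Our results are the following.

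\begin{theo}\label{theo:1}
There is an absolute constant $C$ such that, for every $t\geq3$, there is an antipodal weighted $t$-design on $S^{t-1}$ of degree $s\leq Ct$.
\end{theo}

\begin{theo}\label{theo:2}
There is an absolute constant $C$ such that, for every $t\geq2$, there are an integer $n$ with $3\leq n\leq Ct\log t$ and an antipodal $t$-design on $S^{n-1}$, with equal weights and without repeated points, of degree
$$s\leq C(t\log t)^{3/2}.$$
\end{theo}

\begin{theo}\label{theo:3}
Let $X$ be a weighted $t$-design of degree $s$ on $S^{n-1}$, $n\geq3$. Then for every integer $k$ with $1\leq k\leq n-2$ we have
$$s\geq\frac{t}{1500}\left(\frac{t}{kn}\right)^{k/(k+1)}.$$
\end{theo}

By (i) and Theorem \ref{theo:1}, the smallest degree of a weighted $t$-design with $n\geq3$ has exactly the order $t$. The case $k=1$ of Theorem \ref{theo:3} shows that $s=O(t)$ forces $t=O(n)$. Hence the dimension in Theorem \ref{theo:1} is also best possible up to a constant factor.

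For fixed $n$, Theorem \ref{theo:3} gives $s\geq c_nt^{2-1/(n-1)}$. So, for large $t$, the designs of Theorem \ref{theo:2} have fewer distances than any weighted $t$-design in a fixed dimension $n\geq4$. For comparison, the recent bound $s\geq c_n|X|^{2/n}$ for arbitrary finite subsets of $\R^n$ \cite{O}, together with $|X|\geq c_nt^{n-1}$, gives the exponent $2-2/n$. For $n=3$ the spherical form of the Guth-Katz theorem \cite{GK,RS} gives the stronger bound $s\geq ct^2/\log t$.

Our designs lie on a single shell of a unimodular lattice of large rank and large minimum. The study of shells as designs by means of theta series goes back to Venkov \cite{V}, and de la Harpe-Pache-Venkov \cite{HPV} built weighted designs from unions of normalized shells. Equal-weight designs of every strength which consist of rational points were obtained in \cite{MSS}. What we need is a shell of very small norm, and therefore estimates which are uniform in the dimension. The proof of Theorem \ref{theo:2} uses the notion of local decodability of Kuperberg-Lovett-Peled \cite{KLP}, the thinning of product formulas by codes as in Kuperberg \cite{K}, and the idea of absorption \cite{RRS}. Clusters of nearby points, which we use for Theorem \ref{theo:3}, were used for distinct distances in \cite{SV} and for bounding the strength in \cite{LMMST}.

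In \S2 we collect some basic facts. The three theorems are proved in \S3, \S4 and \S5. In \S6 we say what is not settled here.

\section{Some basic facts}
Let $\Pol_t$ be the space of functions on $S^{n-1}$ given by polynomials of degree at most $t$, and put $d_t=\dim\Pol_t\leq\binom{n+t}{n}$. We write $\int f$ for the integral with respect to $\sigma$, and $\|f\|_2$, $\|f\|_\infty$ for the norms on the sphere. The average of $f$ over a finite set $Y$ is denoted by $\E_Yf$. If $V$ is a rotation invariant subspace of $\Pol_t$, then the addition formula gives
\begin{equation}\label{equ:sup}
\|f\|_\infty\leq\sqrt{\dim V}\,\|f\|_2\qquad(f\in V).
\end{equation}
We write $\|x\|$ for the Euclidean length and $\N=\{0,1,2,\ldots\}$. For $a\in\N^n$ we put $|a|=\sum a_i$ and $x^a=\prod x_i^{a_i}$.

\begin{pro}[cf.\ \cite{DGS}]\label{pro:dgs}
Let $X\subset S^{n-1}$ have degree $s$.
\begin{enumerate}
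\item $|X|\leq d_s$.
\item If $X$ is a weighted $t$-design, then $t\leq2s$. If moreover $t\geq s$, then the weights are equal.
\end{enumerate}
\end{pro}
{\bf Proof} For $x\in X$ put $f_x(y)=\prod_{\alpha\in A(X)}(x\cdot y-\alpha)$. It vanishes on $X\setminus\{x\}$ but not at $x$, which gives (1). The polynomial $(1-x\cdot y)f_x(y)^2$ has degree $2s+1$, vanishes on $X$ and has positive integral. Hence $t\leq2s$. If $t\geq s$, then $w(x)=f_x(x)^{-1}\int f_x$, which does not depend on $x$.\hfill\qed\\

The next lemma turns an approximate design into an exact weighted one.

\begin{lem}\label{lem:weights}
Let $Y\subset S^{n-1}$ be finite, let $\lambda$ be a linear functional on $\Pol_t$, and let $0\leq\varepsilon d_t\leq\frac12$. Assume
$$\Big|\E_Yf-\int f\Big|\leq\varepsilon\|f\|_\infty\quad(f\in\Pol_{2t}),\qquad
\Big|\lambda(f)-\int f\Big|\leq\varepsilon\|f\|_\infty\quad(f\in\Pol_t).$$
Then there is $g\in\Pol_t$ with $\|g\|_\infty\leq4\varepsilon d_t$ and $\E_Y((1+g)f)=\lambda(f)$ for all $f\in\Pol_t$.
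\end{lem}
{\bf Proof} By (\ref{equ:sup}) we have $\E_Yf^2\geq(1-\varepsilon d_t)\|f\|_2^2\geq\frac12\|f\|_2^2$ on $\Pol_t$. Hence there is $g\in\Pol_t$ with $\E_Y(gf)=\lambda(f)-\E_Yf$ for all $f\in\Pol_t$. Taking $f=g$ gives $\frac12\|g\|_2^2\leq2\varepsilon\sqrt{d_t}\,\|g\|_2$. Now apply (\ref{equ:sup}) again.\hfill\qed\\

A lattice $L\subset\R^n$ is unimodular if it is equal to its dual lattice. Its shells are $L_m=\{x\in L\mid x\cdot x=m\}$, and its minimum is the least $m>0$ with $L_m\neq\emptyset$. Since inner products in $L$ are integers, the set $m^{-1/2}L_m$ has degree at most $2m$. As observed in \cite{RSD}, Proposition \ref{pro:dgs} (1) then bounds $|L_m|$. Using $\binom{n+2m}{n}(\frac1{21})^n(\frac{20}{21})^{2m}\leq1$, we obtain
\begin{equation}\label{equ:shell}
|L_m|\leq\binom{n+2m}{n}\leq21^ne^{m/10}.
\end{equation}
We also need the following two known results.

\begin{pro}\label{pro:known}
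\begin{enumerate}
\item {\rm (Conway-Thompson, see \cite[Ch.~II, Theorem 9.5]{MH})} There are unimodular lattices of rank $n$ with minimum at least $(1+o(1))n/(2\pi e)$ as $n\to\infty$.
\item {\rm (van Emde Boas-Kruyswijk, see \cite[Theorem 1.1]{AGP})} Let $G$ be a finite abelian group of exponent $M$. A sequence in $G$ which has no nonempty subsequence with sum $0$ has length less than $M(1+\log(|G|/M))$.
\end{enumerate}
\end{pro}

\section{Proof of Theorem 1.1}
Put $K=10^{20}$. We first show that a unimodular lattice of large minimum has a well distributed shell of small norm. The proof is Hecke's estimate for cusp forms, carried out uniformly in the weight.

\begin{pro}\label{pro:equi}
Let $n\geq100$ and $1\leq\mu\leq n$, and let $L$ be a unimodular lattice of rank $n$ with minimum at least $\mu$. Then there is an integer $D$ with $Kn^2/\mu\leq D\leq16Kn^2/\mu$ such that $Y=D^{-1/2}L_D$ satisfies $|Y|\geq(n/\mu)^{n/2}$ and
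$$\Big|\E_Yf-\int f\Big|\leq16^{-n}\|f\|_\infty\qquad(f\in\Pol_{2n}).$$
\end{pro}
{\bf Proof} Put $D_0=Kn^2/\mu$. Note that $D_0\geq Kn$ and $16D_0\leq2^n$. A cube of diameter $\sqrt{D_0}$ has volume $(D_0/n)^{n/2}$, so some translate of it contains at least this many points of $L$. Subtracting one of these points, we obtain a set $U\subset L$ of at least $(D_0/n)^{n/2}>1$ vectors of length at most $\sqrt{D_0}$. Some integer multiple $v_0$ of a nonzero vector of $U$ has length between $2\sqrt{D_0}$ and $3\sqrt{D_0}$. The vectors of $v_0+U$ have squared lengths in $[D_0,16D_0]$. Hence there is an integer $D$ in this interval with
\begin{equation}\label{equ:large}
|L_D|\geq2^{-n}(D_0/n)^{n/2}\geq(n/\mu)^{n/2}.
\end{equation}

Let $P$ be a homogeneous harmonic polynomial of degree $k$, $1\leq k\leq2n$, with $\|P\|_\infty\leq1$. Put $\kappa=\frac n2+k$. For $u,v\in\frac12L$ and $y=\mathrm{Im}\,\tau>0$ we define
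$$\theta_{u,v}(\tau)=\sum_{x\in L+u}P(x)e^{\pi i\tau\,x\cdot x+2\pi i\,x\cdot v},\qquad
\Phi(\tau)=y^{\kappa/2}\sup_{u,v}|\theta_{u,v}(\tau)|.$$
The Fourier transform of $P(x)e^{\pi i\tau\,x\cdot x}$ is $i^{-k}(\tau/i)^{-\kappa}P(x)e^{-\pi i\,x\cdot x/\tau}$. So the Poisson summation formula gives
$$|\theta_{u,v}(\tau)|=|\tau|^{-\kappa}|\theta_{-v,u}(-1/\tau)|.$$
Since $L$ is unimodular, there is $c\in L$ with $l\cdot l\equiv l\cdot c\pmod2$ for all $l\in L$. This gives
$$|\theta_{u,v}(\tau+1)|=|\theta_{u,\,v+u+c/2}(\tau)|.$$
Therefore $\Phi$ is invariant under $SL_2(\Z)$, and it is enough to bound it for $y\geq\sqrt3/2$. As $P(0)=0$, we have
$$\Phi(\tau)\leq\sum_{m\geq\mu}|L_m|\,y^{\kappa/2}m^{k/2}e^{-\pi ym/4}.$$
Here
$$y^{\kappa/2}m^{k/2}e^{-ym/2}=m^{-n/4}(ym)^{\kappa/2}e^{-ym/2}\leq\mu^{-n/4}(\kappa/e)^{\kappa/2},$$
and $(\frac\pi4-\frac12)y\geq0.24$. By (\ref{equ:shell}) and $\sum_{m\geq1}e^{-0.14m}<8$, we obtain
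$$\Phi(\tau)\leq8\cdot21^n\mu^{-n/4}(\kappa/e)^{\kappa/2}$$
on the whole upper half plane.

The sum $\sum_{x\in L_D}P(x)$ is a Fourier coefficient of $\theta_{0,0}$. Its absolute value is therefore at most $e^{\pi Dy}y^{-\kappa/2}\sup\Phi$ for every $y>0$. We take $y=\kappa/(2\pi D)$ and divide by $D^{k/2}$. Since $\kappa/2\leq5n/4$ and $(2\pi)^{5/4}<10$, we get
$$\Big|\sum_{x\in Y}P(x)\Big|\leq8\cdot21^n(2\pi)^{\kappa/2}(D/\mu)^{n/4}\leq840^n(D_0/\mu)^{n/4}.$$
Together with (\ref{equ:large}), this implies
$$|\E_YP|\leq1680^n\left(\frac{n^2}{D_0\mu}\right)^{n/4}=(0.0168)^n.$$
Finally let $f=\sum_{k=0}^{2n}P_k$ be the harmonic decomposition of $f\in\Pol_{2n}$, so that $P_0=\int f$. By (\ref{equ:sup}) and the Cauchy-Schwarz inequality,
$$\sum_k\|P_k\|_\infty\leq\sqrt{d_{2n}}\,\|f\|_2\leq3^n\|f\|_\infty.$$
As $3\cdot0.0168<\frac1{16}$, the proposition follows.\hfill\qed\\

Now let $n=t$ be large. By Proposition \ref{pro:known} (1), we may apply Proposition \ref{pro:equi} with $\mu=n/18$. The resulting set $Y$ is antipodal and has degree at most $2D\leq576Kt$. We apply Lemma \ref{lem:weights} with $\lambda(f)=\int f$ and $\varepsilon=16^{-n}$. Since $d_t\leq4^n$, we get $\|g\|_\infty\leq4^{1-n}$. So the weights $(1+g(x))/|Y|$ are positive and make $Y$ a weighted $t$-design.

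For each of the finitely many remaining $t$, take any $t$-design $X$ on $S^{t-1}$ (one exists, see \cite{BRV}). Then $X\cup(-X)$ is a weighted $t$-design, and we enlarge $C$ if necessary. This proves Theorem \ref{theo:1}.\hfill\qed

\section{Proof of Theorem 1.2}
Let $0<c\leq1/200$ be an absolute constant, to be fixed below. Let $n$ be a sufficiently large multiple of $4$, and put $t=\lfloor cn/\log n\rfloor$. We construct an antipodal $t$-design on $S^{n-1}$ of degree at most $256Kn^{3/2}$. This implies Theorem \ref{theo:2}, because for a given $t'\geq2$ there is such an $n=O(t'\log t')$ with $t\geq t'$. In this section the constants in $O(\cdot)$ are absolute and do not depend on $c$.

We fix a prime $p$ with $\sqrt n\leq p\leq2\sqrt n$. The following lemma is a standard estimate of Gilbert-Varshamov type.

\begin{lem}\label{lem:code}
There is a linear code $\mathcal C=\mathcal C^\perp\subset\F_p^n$ of minimum weight greater than $n/4$. It projects onto $\F_p^U$ for every set $U$ of at most $n/4$ coordinates.
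\end{lem}
{\bf Proof} Choose $a,b\in\F_p$ with $a^2+b^2=-1$. The vectors $(1,0,a,b)$ and $(0,1,-b,a)$ span a self-dual code, and direct sums give one of length $n$. So the standard form is split, and it has $p^{n-1}+p^{n/2}-p^{n/2-1}-1\geq p^{n-1}$ nonzero isotropic vectors. By Witt's theorem the orthogonal group is transitive on them. Hence a random image of our code contains a given nonzero vector with probability at most $p^{1-n/2}$. There are at most $2^np^{n/4}$ vectors of weight at most $n/4$, and $2^np^{1-n/4}<1$. This gives $\mathcal C$. The last assertion holds because no nonzero word of $\mathcal C^\perp$ is supported on $U$.\hfill\qed\\

Let $\Lambda=\{x\in\Z^n\mid x\bmod p\in\mathcal C\}$. Then $L=p^{-1/2}\Lambda$ is unimodular, with minimum at least $\min\{p,n/(4p)\}\geq\sqrt n/8$. Let $D$ be given by Proposition \ref{pro:equi} with $\mu=\sqrt n/8$. For the rest of this section we work on the sphere of radius $\sqrt R$, where $R=pD$, and we put
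$$Y=\{x\in\Lambda\mid x\cdot x=R\}.$$
Then $8Kn^2\leq R\leq256Kn^2$ and $|Y|\geq n^{n/4}$. Every subset of $Y$ has degree at most $2D\leq256Kn^{3/2}$. So it is enough to find an antipodal $t$-design inside $Y$.

Put $\ell=\lfloor n/16\rfloor$, and let $Y'$ be the set of points of $Y$ with at least $\ell$ coordinates equal to $p$. Let
$$\mathcal A=\{a\in\N^n\mid |a|\leq t,\ a_n\leq1\}.$$
The monomials $x^a$, $a\in\mathcal A$, span the polynomials of degree at most $t$ on the sphere. The main step is to show that each of the corresponding moments can be changed separately, by an integer combination of points of $Y'$ of moderate size.

\begin{pro}\label{pro:signed}
There are a positive integer $M\leq n^{O(t)}$ and integers $c_{a,x}$ $(a\in\mathcal A,\ x\in Y')$ such that
$$\sum_{x\in Y'}|c_{a,x}|\leq n^{O(t)},\qquad\sum_{x\in Y'}c_{a,x}\,x^b=M\delta_{a,b}\qquad(a,b\in\mathcal A).$$
\end{pro}
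{\bf Proof} We call an integer linear combination \emph{short} if the sum of the absolute values of its coefficients is at most $n^{O(t)}$. The coefficients of the combinations below never depend on the polynomial to which they are applied. If $F$ is a polynomial of degree at most $T\leq2t$ in at most $n$ variables, then Newton's formula reads
\begin{equation}\label{equ:newton}
F(y)=\sum_{|b|\leq T}(\Delta^bF)(0)\prod_i\binom{y_i}{b_i},
\end{equation}
where $\Delta^b$ is the iterated forward difference. It shows that the following numbers are short combinations of the values $F(b)$, where $b$ has entries in $\N$ and $|b|\leq T$: the value of $F$ at an integer point with coordinates of size $n^{O(1)}$, and $T!$ times any coefficient of $F$.

\medskip\noindent
{\it Step 1. A base point.} For $j\geq0$, let $i\geq0$ be the least integer with $3^j\leq p9^i$. Then $i\leq j$, and we define the integers
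$$u_j=\frac{3^{j-i}-p3^i}{2},\qquad v_j=\frac{3^{j-i}+p3^i}{2}.$$
We have $|u_j|\leq p3^i/2$, and $p9^{i-1}<3^j$ if $i\geq1$. Hence
\begin{equation}\label{equ:uv}
v_j\equiv u_j\pmod p,\qquad v_j^2-u_j^2=p3^j,\qquad u_j^2\leq p^2+3p3^j.
\end{equation}
Let $J$ be the least integer such that $W=1+3+\cdots+3^J$ satisfies $ptW\geq4n^2$. Then $J\geq1$, $ptW\leq16n^2$ and $J+1\leq2\log n$. Put $S=\ell p^2+5t\sum_{j=0}^Ju_j^2$. By (\ref{equ:uv}) we have $S\leq np^2+15ptW\leq244n^2$, and so $S+4ptW\leq R$. Let $h=\lceil\sqrt{R-S-4ptW}\,\rceil$. Then
\begin{equation}\label{equ:h}
0\leq h^2-(R-S-4ptW)\leq2\sqrt R+1\leq n^2.
\end{equation}

We choose disjoint blocks of coordinates, none containing the last coordinate, and define $z\in\Z^n$ as follows. For $j=0,\ldots,J$, the $j$-th block has $6t$ coordinates, on which $z$ is $u_j$. One further block has $\ell+t$ coordinates, on which $z$ is $p$. A last block has $t+1$ coordinates, on which $z$ is $h$. Elsewhere $z$ is $0$. As $c\leq1/200$, the blocks have at most $n/8$ coordinates in total.

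Let $f$ be in the span of the $x^b$, $b\in\mathcal A$. We can write $f=\sum_{b\in\mathcal A}f_b(x-z)^b$. Put
$$H=\mathrm{lcm}(1,2,\ldots,5t)\leq4^{5t},\qquad M=(2t)!\,p^{13t}H^{J+1}\leq n^{O(t)}.$$
We show that $Mf_a$ is a short combination of values of $f$ on $Y'$, for every $a\in\mathcal A$. This is enough, since each coefficient of $f$ with respect to the $x^b$ is a short combination of the $f_a$.

Fix $a$. Its support has at most $t$ elements. So we can choose a set $B$ of coordinates, disjoint from this support, by deleting exactly $t$ coordinates from each block. Let $B'$ be the complement of $B$; it contains the last coordinate. We write points of $\R^n$ as $(y,\omega)$ with $y\in\R^{B'}$ and $\omega\in\R^B$. The restriction $z_B$ of $z$ to $B$ satisfies $\|z_B\|^2=S+h^2$. We put
$$r(y)=\frac{R-S-h^2-\|y\|^2}{p}.$$

\medskip\noindent
{\it Step 2. A polynomial in $y$ alone.} For $k=(k_0,\ldots,k_J)\in\{0,\ldots,5t\}^{J+1}$, let $\Omega(k)$ be the set of vectors obtained from $z_B$ by changing, for each $j$, exactly $k_j$ of the $5t$ entries in the $j$-th block from $u_j$ to $v_j$. Let $G(y,k)$ be the average of $f(y,\omega)$ over $\omega\in\Omega(k)$.

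Write the entries of the $j$-th block as $u_j+(v_j-u_j)\epsilon_i$ with $\epsilon_i\in\{0,1\}$. A product of $q\leq t$ distinct $\epsilon_i$ from this block has average $\binom{k_j}{q}/\binom{5t}{q}$, and different blocks are independent. Hence $G$ is given by a polynomial in $(y,k)$ of total degree at most $t$. Using this polynomial, we define
$$F(y)=G\big(y,(r(y),0,\ldots,0)\big).$$
Then $F$ has degree at most $2t$. Since $G(y,0)=f(y,z_B)$, the difference $F(y)-f(y,z_B)$ is divisible by $r(y)$.

Now $-pr(y)$ has integer coefficients and is monic of degree $2$ in $y_n$, while $f(y,z_B)$ has degree at most $1$ in $y_n$. So $f(y,z_B)$ is obtained from $F$ by repeatedly replacing $y_n^2$ with $R-S-h^2-\sum_{i\neq n}y_i^2$. Moreover $f_a$ is the coefficient of $(y-z_{B'})^a$ in $f(y,z_B)$. Therefore $f_a$ is a short combination of the coefficients of $F$. By (\ref{equ:newton}), $(2t)!f_a$ is a short combination of the values $F(b)$ with $b\in\N^{B'}$, $|b|\leq2t$.

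\medskip\noindent
{\it Step 3. Passing to the lattice.} Call $y\in\Z^{B'}$ \emph{admissible} if $(y,z_B)\in\Lambda$ and $\|y\|^2\leq3n^2$. We show that, for $b$ as above, $p^{13t}F(b)$ is a short combination of values of $F$ at admissible points.

We have $|B|+4t\leq n/4$. By Lemma \ref{lem:code}, there is $\gamma_0\in\mathcal C$ which agrees with $z\bmod p$ on $B$, and the subcode of the words vanishing on $B$ projects onto any $4t$ coordinates of $B'$. Choose $\gamma_1,\ldots,\gamma_{13t}$ independently and uniformly from this subcode. A given nonzero vector of $\F_p^{B'}$ of weight at most $4t$ is orthogonal to all of them with probability $p^{-13t}$. There are at most $(np)^{4t}\leq p^{12t}$ such vectors, so we can fix a choice for which this never happens.

For $\alpha\in\F_p^{13t}$, let $y(\alpha)\in\Z^{B'}$ be the vector which is congruent to $\gamma_0+\sum\alpha_i\gamma_i$ on $B'$ and satisfies $|y(\alpha)_i-b_i|<p/2$ for all $i$. It is admissible, since $\|y(\alpha)\|\leq2t+p\sqrt n/2\leq3n/2$. When $\alpha$ is uniformly distributed, any $4t$ coordinates of $y(\alpha)$ are independent, and each is uniform on its $p$ possible values. Put
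$$\psi(y)=\sum_{V\subset B',\ |V|\leq2t}\ \prod_{i\in V}(p\,\delta_{y_i,b_i}-1).$$
This is an integer of absolute value at most $n^{O(t)}$. We claim that
\begin{equation}\label{equ:oa}
p^{13t}F(b)=\sum_\alpha\psi(y(\alpha))F(y(\alpha)).
\end{equation}
It suffices to check this for a monomial whose variables form a set $U$ with $|U|\leq2t$. A term of $\psi$ with $V\not\subset U$ contributes $0$, by independence. The terms with $V\subset U$ add up to $\prod_{i\in U}p\,\delta_{y_i,b_i}$, which gives (\ref{equ:oa}).

\medskip\noindent
{\it Step 4. Passing to the shell.} Let $y$ be admissible. We show that $H^{J+1}F(y)$ is a short combination of values of $f$ on $Y'$.

Both $R$ and $\|(y,z_B)\|^2$ are divisible by $p$, so $r=r(y)$ is an integer. By (\ref{equ:h}) and $ptW\geq4n^2$, we have $3tW\leq r\leq4tW$. As $t\geq2$, every integer in $[0,tW]$ is a sum $\sum_{j=0}^J3^jk'_j$ with integers $0\leq k'_j\leq t$. Hence $r=\sum3^jk^0_j$ for some integers $3t\leq k^0_j\leq4t$. Let $e_0,\ldots,e_J$ be the unit vectors of $\R^{J+1}$, and put
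$$k(\beta)=k^0+\sum_{j=0}^{J-1}\beta_j(e_{j+1}-3e_j).$$
Then $\sum3^jk(\beta)_j=r$ for all $\beta$. For $\beta_j=-\sum_{i>j}3^{i-j-1}k^0_i$ we have $k(\beta)=(r,0,\ldots,0)$ and $|\beta_j|\leq R$. For $\beta\in\N^J$ with $|\beta|\leq t$, the entries of $k(\beta)$ lie in $[0,5t]$. We apply (\ref{equ:newton}) to $\beta\mapsto G(y,k(\beta))$. It follows that $F(y)$ is a short combination of values $G(y,k)$ with $k\in\{0,\ldots,5t\}^{J+1}$ and $\sum3^jk_j=r$.

For such $k$ and $\omega\in\Omega(k)$, (\ref{equ:uv}) shows that $(y,\omega)\in\Lambda$ and
$$\|(y,\omega)\|^2=\|y\|^2+S+h^2+pr=R.$$
The $\ell$ entries of $z_B$ in the block with value $p$ are unchanged, so $(y,\omega)\in Y'$. Every $\binom{5t}{k_j}$ divides $H$, and hence $|\Omega(k)|$ divides $H^{J+1}$. Thus $H^{J+1}G(y,k)$ is a short combination of values of $f$ on $Y'$.

Combining Steps 2, 3 and 4, we obtain the assertion for $Mf_a$.\hfill\qed\\

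Let $\mathcal A^+=\{a\in\mathcal A\mid |a|\mbox{ is even}\}$, $m=|\mathcal A^+|$ and $\varphi(x)=(x^a)_{a\in\mathcal A^+}$. Let $\overline Y$ be the set of antipodal pairs $\{\pm x\}$ in $Y$. We also regard $\varphi$ as a map $\overline Y\to\Z^m$, and for $U\subset\overline Y$ we write $\varphi(U)$ for the sum of its values on $U$. Let $\varphi_0$ be the mean of $\varphi$ over the sphere. The mean of $x^a$ is
$$\frac{R^{|a|/2}\prod_i(a_i-1)!!}{n(n+2)\cdots(n+|a|-2)}$$
if all $a_i$ are even, and $0$ otherwise. So $M_0\varphi_0\in\Z^m$ for $M_0=n(n+2)\cdots(n+2t-2)$. It is enough to find $U\subset\overline Y$ and $N>0$ with
\begin{equation}\label{equ:goal}
\varphi(U)=N\varphi_0.
\end{equation}
Indeed, the coordinate $a=0$ then gives $N=|U|$. Each monomial of even degree at most $t$ agrees on the sphere with a linear combination of the $x^a$, $a\in\mathcal A^+$, and monomials of odd degree cancel on antipodal pairs. Hence the union of the pairs in $U$ is a $t$-design.

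Let $\nu$ be the least integer with $2^\nu>(n+1)^t$. We choose an integer $\Gamma$ with $3\leq\Gamma\leq n^{O(t)}$ which is an upper bound for $m$, $MM_0$, $2^\nu$, the sums $\sum_x|c_{a,x}|$, and the absolute values of the entries of $\varphi$ on $Y$. Since $n^t\leq e^{cn}$, we can now fix $c$ so small that
$$\Gamma^{15}\leq2^\ell$$
for all large $n$. The next lemma will allow us to avoid repeated points and negative coefficients.

\begin{lem}\label{lem:trade}
Let $x\in Y'$, and let $Z\subset\overline Y$ with $|Z|\leq\Gamma^{13}$. Then there are disjoint sets $P,Q\subset\overline Y\setminus Z$ with $|P|+|Q|\leq\Gamma$ and $\varphi(P)-\varphi(Q)=\varphi(x)$.
\end{lem}
{\bf Proof} Let $I$ be a set of $\ell$ coordinates on which $x$ is $p$. Choose $g_i\in\F_2^\nu$ $(i\in I)$ independently and uniformly. For $u\in\F_2^\nu$, let $x(u)\in Y$ be obtained from $x$ by multiplying the $i$-th coordinate by $(-1)^{g_i\cdot u}$ for each $i\in I$. For $u\neq0$, the point $x(u)$ is uniform on a set of $2^\ell$ points. Since $2^\nu(2|Z|+1)\leq\Gamma^{15}\leq2^\ell$, we can fix the $g_i$ so that $x(u)\neq x$ and $\{\pm x(u)\}\notin Z$ for all $u\neq0$. Then the $x(u)$ are distinct. No two of them are antipodal, because $\ell p^2<R$ and so they share a nonzero coordinate outside $I$.

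As $2^\nu>(n+1)^t$, some $g\in\F_2^\nu$ is not a sum of at most $t$ of the $g_i$, the empty sum included. For $a\in\mathcal A^+$, the function $u\mapsto x(u)^a$ is a multiple of the character given by such a sum. Hence
$$\sum_u(-1)^{g\cdot u}\varphi(x(u))=0.$$
We take $P=\{\{\pm x(u)\}\mid g\cdot u=1\}$ and $Q=\{\{\pm x(u)\}\mid g\cdot u=0,\ u\neq0\}$.\hfill\qed\\

\noindent
{\bf Proof of Theorem 1.2}\\
Let $Y''$ be the set of $x\in Y'$ with $c_{a,x}\neq0$ for some $a\in\mathcal A^+$. Then $|Y''|\leq\Gamma^2$. For each $x\in Y''$ and $\eta=\pm1$, we choose $\Gamma^9$ pairs $(P,Q)$ with
$$|P|+|Q|\leq\Gamma,\qquad\varphi(P)-\varphi(Q)=\eta\varphi(x),$$
and call them switches of type $(x,\eta)$. Together they use at most $2\Gamma^{12}\leq\Gamma^{13}$ elements of $\overline Y$. So, by Lemma \ref{lem:trade}, we can choose them one after another with all the sets $P$ and $Q$ disjoint. Let $Z$ be the union of all these sets, and let $Z_0$ be the union of the sets $Q$.

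We first solve (\ref{equ:goal}) with real coefficients. Let $N$ be a multiple of $MM_0$ with $|\overline Y|/4\leq N\leq|\overline Y|/3$. Put $Y_1=\{x\in Y\mid\{\pm x\}\notin Z\}$ and
$$\lambda(f)=\int f-\frac1{2N}\sum_{\{\pm x\}\in Z_0}(f(x)+f(-x)).$$
We have $|Z|\leq2^n$ and $|Y|\geq n^{n/4}$. Hence, by Proposition \ref{pro:equi}, Lemma \ref{lem:weights} applies to $Y_1$ and $\lambda$ with $\varepsilon=2\cdot16^{-n}$. It gives $g$ with $\|g\|_\infty\leq\frac12$. The numbers $\xi(\{\pm x\})=N(2+g(x)+g(-x))/|Y_1|$ then satisfy
\begin{equation}\label{equ:real}
0\leq\xi\leq1,\qquad\sum_{\pi\in\overline Y\setminus Z}\xi(\pi)\varphi(\pi)=N\varphi_0-\varphi(Z_0).
\end{equation}
So (\ref{equ:real}) defines a nonempty polytope. As there are $m$ equations, a vertex of it has at most $m$ coordinates different from $0$ and $1$. Let $U_1$ be the set on which this vertex is $1$. The entries of $N\varphi_0-\varphi(U_1)-\varphi(Z_0)$ are at most $\Gamma^2$ in absolute value.

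Next we make the error divisible by $M$. Consider the family consisting of the one-element subsets of $U_1$ and the sets $Q$ of all the switches. Choose a largest subfamily whose union $U_2$ satisfies $\varphi(U_2)\in M\Z^m$. By Proposition \ref{pro:known} (2), applied to $(\Z/M\Z)^m$, fewer than $M(1+(m-1)\log M)\leq\Gamma^3$ members are left out. Hence
$$E=N\varphi_0-\varphi(U_2)$$
belongs to $M\Z^m$, and its entries $E_a$ are at most $\Gamma^2+\Gamma^5\leq\Gamma^6$ in absolute value.

Finally, Proposition \ref{pro:signed} gives
$$E=\sum_{x\in Y''}b_x\varphi(x),\qquad b_x=\sum_{a\in\mathcal A^+}\frac{E_a}{M}c_{a,x}\in\Z,\qquad|b_x|\leq\Gamma^8.$$
For each type, at least $\Gamma^9-\Gamma^3\geq\Gamma^8$ switches have $Q\subset U_2$, and all the sets $P$ are disjoint from $U_2$. For every $x$ with $b_x\neq0$, we take $|b_x|$ such switches of type $(x,\mathrm{sgn}\,b_x)$ and replace $Q$ by $P$. The resulting set $U$ satisfies $\varphi(U)=\varphi(U_2)+E=N\varphi_0$. This is (\ref{equ:goal}), and the theorem is proved.\hfill\qed

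\section{Proof of Theorem 1.3}
Let $X$ be a weighted $t$-design on $S^{n-1}$, $n\geq3$, and fix $x_0\in X$. We write $x'=x-(x\cdot x_0)x_0$, and $\angle(x,y)$ for the angle between $x$ and $y$.

\begin{lem}\label{lem:band}
Let $P\neq0$ be a homogeneous polynomial of degree $m$ on $x_0^\perp$. Let $h$ be a positive integer with $2m+2h\leq t$, and put $\lambda=m+\frac{n-2}2$. Let $I\subset(0,\pi)$ be a closed interval of length $6\pi/h$ on which $\sin\theta\geq\lambda/(\lambda+h/2)$. Then there is $x\in X$ with $\angle(x,x_0)\in I$ and $P(x')\neq0$.
\end{lem}
{\bf Proof} Let $Q$ be the Gegenbauer polynomial of degree $h$ for the weight $(1-z^2)^{\lambda-1/2}$. By \cite[\S4.7]{Sz}, the function $u(\theta)=(\sin\theta)^\lambda Q(\cos\theta)$ satisfies
$$u''+\left((h+\lambda)^2+\frac{\lambda(1-\lambda)}{\sin^2\theta}\right)u=0.$$
On $I$, the coefficient of $u$ is at least $(h+\lambda)^2-(\lambda+h/2)^2>h^2/4$. By Sturm's comparison theorem, each third of $I$ contains a zero of $u$. So $Q$ has two consecutive zeros $\alpha<\beta$ in $\cos I$.

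Let $\nu$ be the measure $\sum_{x\in X}w(x)P(x')^2\delta_{x\cdot x_0}$ on $[-1,1]$. Since $P$ is homogeneous and $X$ is a weighted $t$-design, there is $\gamma>0$ such that
$$\int f\,d\nu=\gamma\int_{-1}^1f(z)(1-z^2)^{\lambda-1/2}dz$$
for all polynomials $f$ of degree at most $2h$. Suppose $\nu([\alpha,\beta])=0$. The polynomial $Q(z)^2/((z-\alpha)(z-\beta))$ is nonnegative outside $[\alpha,\beta]$, and its integral is $0$ by orthogonality. So $\nu$ is supported on the zeros of $Q$ other than $\alpha$ and $\beta$. Then $(Q(z)/(z-\alpha))^2$ has integral $0$, a contradiction. Hence $\nu([\alpha,\beta])>0$, which gives the required $x$.\hfill\qed\\

If $t<100n$, then the bound of Theorem \ref{theo:3} is at most $t/15$, and it follows from $t\leq2s$. So we assume $t\geq100n$. Put $h=\lfloor t/4\rfloor\geq25n$ and $\rho=9n/h<1$.

First we apply Lemma \ref{lem:band} to linear forms, with $I=[2n/h,(2n+6\pi)/h]\subset(0,\rho]$. This is allowed, since $\lambda=n/2$ and $\sin\theta\geq\theta/2\geq n/h$ on $I$. It follows that the vectors $x'$ with $x\in X$ and $\angle(x,x_0)\leq\rho$ span $x_0^\perp$. We choose such points $x_1,\ldots,x_k$ with $x_1',\ldots,x_k'$ linearly independent.

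Next put $m=2\lfloor h/2\rfloor$. Let $V$ be the space of homogeneous polynomials of degree $m$ on $x_0^\perp$ spanned by
$$\|y\|^{m-|a|}\prod_{i=1}^k(y\cdot x_i)^{a_i}\qquad(a\in\N^k,\ |a|\leq m,\ |a|\mbox{ even}).$$
As $k\leq n-2$, the image of the unit sphere of $x_0^\perp$ under $y\mapsto(y\cdot x_i)_{i=1}^k$ has interior points. So these polynomials are linearly independent, and
$$\dim V\geq\frac12\binom{m+k}{k}\geq\frac12\Big(\frac mk\Big)^k.$$
For $P\in V$ and $x\in S^{n-1}$, the value $P(x')$ depends only on the tuple of angles $(\angle(x,x_0),\ldots,\angle(x,x_k))$.

Let $I_1,\ldots,I_q$, $q=\lfloor h/18\rfloor$, be consecutive closed intervals of length $6\pi/h$ in $[\pi/3,2\pi/3]$. Let $I_j^+$ be the closed $\rho$-neighborhood of $I_j$; it does not contain $0$. Let $\Theta$ be the set of the $s$ angles between distinct points of $X$, and put $a_j=|\Theta\cap I_j|$ and $b_j=|\Theta\cap I_j^+|$.

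By the triangle inequality, the points $x\in X$ with $\angle(x,x_0)\in I_j$ give at most $a_jb_j^k$ tuples of angles. If this number were less than $\dim V$, then some nonzero $P\in V$ would satisfy $P(x')=0$ for all these points. This contradicts Lemma \ref{lem:band}, since now $\lambda\leq3h/2$ and so $\lambda/(\lambda+h/2)\leq\frac34<\sin\frac\pi3$. Therefore
$$a_jb_j^k\geq\frac12\Big(\frac mk\Big)^k\qquad(1\leq j\leq q).$$
An angle lies in at most two of the $I_j$, and in at most $2+3n/\pi\leq2n$ of the $I_j^+$. Thus $\sum a_j\leq2s$ and $\sum b_j\leq2ns$. H\"older's inequality gives
$$q\,2^{-1/(k+1)}\Big(\frac mk\Big)^{k/(k+1)}\leq\sum_{j=1}^qa_j^{1/(k+1)}b_j^{k/(k+1)}\leq2s\,n^{k/(k+1)}.$$
Hence $s\geq\frac q3(m/(kn))^{k/(k+1)}$. As $t\geq300$, we have $q\geq t/100$ and $m\geq t/5$, and the theorem follows.\hfill\qed

\section{Concluding Remarks}
We have not tried to optimize the constants. Our designs have $t/s$ far below $2$, so our results do not decide the case $t\geq2s-3$ of \cite{BB}. They show how far a nonexistence theorem of that kind can go. An argument which is valid for weighted designs in all dimensions $n\geq3$ cannot improve $t\leq2s$ by more than a constant factor. It would be interesting to know the best constant for large $t$.

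For equal weights we have not determined the order of the smallest degree, and we do not know whether $s=t^{1+o(1)}$ is possible. Proposition \ref{pro:equi} is strong enough for this. The difficulty is to prove analogues of Proposition \ref{pro:signed} and Lemma \ref{lem:trade} for a lattice of minimum $n^{1-o(1)}$. Our proofs use the $n$ orthogonal vectors of norm $p$ in $L$, and this is the source of the exponent $3/2$.

The weights in Theorem \ref{theo:1} are exponentially close to being equal. Nevertheless, for large $t$ they cannot be removed by passing to a subset of the shell. To see this, let $X\subset L_D$ be, after scaling, a $2h$-design with equal weights, where $n\geq3$ and $n,D=O(h)$. Fix $y\in X$. The Gram matrix of the functions $x\mapsto\binom{x\cdot y}{j}$, $0\leq j\leq h$, with respect to $\E_X$ has entries in $|X|^{-1}\Z$. By the recurrence of the Gegenbauer polynomials, its determinant is
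$$\prod_{j=1}^h\frac{D^{2j}\beta_1\cdots\beta_j}{(j!)^2},\qquad\beta_i=\frac{i(n+i-3)}{(n+2i-2)(n+2i-4)}.$$
An odd prime $q$ occurs in $\beta_1\cdots\beta_j$ with exponent at most $2\log_q(n+j)$. So, if $q$ does not divide $2D$, it occurs in $|X|$ with exponent at least $h/q-O(\log h)$. Summing over these primes $q\leq\sqrt h$ gives $\log|X|\geq(\frac12-o(1))h\log h$. On the other hand, (\ref{equ:shell}) gives $\log|X|=O(h)$.

\begin{thebibliography}{99}
\bibitem{AGP} W. R. Alford, A. Granville and C. Pomerance, There are infinitely many Carmichael numbers, Ann. of Math. 139 (1994), 703--722.
\bibitem{BB} Ei. Bannai and Et. Bannai, On antipodal spherical $t$-designs of degree $s$ with $t\geq2s-3$, arXiv:0802.2905.
\bibitem{BD} E. Bannai and R. M. Damerell, Tight spherical designs I, J. Math. Soc. Japan 31 (1979), 199--207; II, J. London Math. Soc. 21 (1980), 13--30.
\bibitem{BRV} A. Bondarenko, D. Radchenko and M. Viazovska, Optimal asymptotic bounds for spherical designs, Ann. of Math. 178 (2013), 443--452.
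\bibitem{DGS} P. Delsarte, J. M. Goethals and J. J. Seidel, Spherical codes and designs, Geom. Dedicata 6 (1977), 363--388.
\bibitem{GK} L. Guth and N. H. Katz, On the Erd\H os distinct distances problem in the plane, Ann. of Math. 181 (2015), 155--190.
\bibitem{HPV} P. de la Harpe, C. Pache and B. Venkov, Construction of spherical cubature formulas using lattices, arXiv:math/0505510.
\bibitem{K} G. Kuperberg, Numerical cubature using error-correcting codes, SIAM J. Numer. Anal. 44 (2006), 897--907.
\bibitem{KLP} G. Kuperberg, S. Lovett and R. Peled, Probabilistic existence of regular combinatorial structures, Geom. Funct. Anal. 27 (2017), 919--972.
\bibitem{LMMST} J. Lansdown, W. J. Martin, A. Munemasa, S. Suda and H. Tanaka, On the spherical design properties of a $P$- and $Q$-polynomial association scheme, arXiv:2608.27082.
\bibitem{MW} W. J. Martin and J. S. Williford, There are finitely many $Q$-polynomial association schemes with given first multiplicity at least three, European J. Combin. 30 (2009), 698--704.
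\bibitem{MH} J. Milnor and D. Husemoller, Symmetric Bilinear Forms, Springer, 1973.
\bibitem{MSS} R. Misawa, M. Sawa and F. \v Spiranec, Rational designs and Prouhet--Tarry--Escott problems, arXiv:2611.25516.
\bibitem{O} OpenAI, The higher-dimensional Erd\H os distinct-distances conjecture, preprint, September 2026, github.com/openai/math.
\bibitem{RSD} O. Regev and N. Stephens-Davidowitz, A simple proof of a reverse Minkowski theorem for integral lattices, preprint, 2023.
\bibitem{RRS} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, A Dirac-type theorem for 3-uniform hypergraphs, Combin. Probab. Comput. 15 (2006), 229--251.
\bibitem{RS} M. Rudnev and J. M. Selig, On the use of the Klein quadric for geometric incidence problems in two dimensions, SIAM J. Discrete Math. 30 (2016), 934--954.
\bibitem{SV} J. Solymosi and V. Vu, Distinct distances in high dimensional homogeneous sets, Contemp. Math. 342 (2004), 259--268.
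\bibitem{Sz} G. Szeg\H o, Orthogonal Polynomials, 4th ed., Amer. Math. Soc., 1975.
\bibitem{V} B. Venkov, R\'eseaux et designs sph\'eriques, Monogr. Enseign. Math. 37 (2001), 10--86.
\end{thebibliography}

\noindent
2020 Mathematics Subject Classification.

Primary: 05B30, Secondary: 05E30, 11H55, 52C10, 65D32.\\

\noindent
Key words and Phrases.

spherical design, $s$-distance set, cubature formula, unimodular lattice

\end{document}
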